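\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\GCor}{\mathsf{GC}^{or}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sgn}{\mathit{sgn}}
\newcommand{\Ho}{\mathcal H\mathit{olieb}}
\newcommand{\wHo}{\widehat{\mathcal H\mathit{olieb}}{}}
\newcommand{\unit}{{\uparrow}}

\begin{document}

\title{Derivations of Lie bialgebra properads via an algebra of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Merkulov and Willwacher that the derivation complex of the completed properad of homotopy Lie bialgebras is quasi-isomorphic to the oriented graph complex, up to one rescaling class. The trees attached to a graph form a dg commutative algebra, and the theorem comes down to the fact that the ground field is a homotopy retract of this algebra as a module. The same argument covers involutive Lie bialgebras. There it shows that the original statement needs a correction: the comparison map has a kernel, which we determine.
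\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Lie bialgebra properads and oriented graphs}
Let $\Ho_{c,d}$ be the minimal resolution of the properad of Lie bialgebras with cobracket of degree $1-c$ and bracket of degree $1-d$. For $c+d$ even, let $\Ho^\diamond_{c,d}$ be its involutive counterpart. The universal deformations of these structures are controlled by the derivation complexes of the genus completions $\wHo_{c,d}$ and $\wHo^\diamond_{c,d}$. Attaching legs to a graph in all possible ways defines morphisms of complexes \cite{CMW,MW}
\[
F\colon \GCor_{c+d+1}\to\Der(\wHo_{c,d}),\qquad
F^\diamond\colon \GCor_{c+d+1}[[\hbar]]\to\Der(\wHo^\diamond_{c,d}),
\]
where $\GCor_{c+d+1}$ is the oriented graph complex and $\hbar$ has degree $c+d$.

Merkulov and Willwacher \cite{MW} proved that $F$ is a quasi-isomorphism up to one class. They factor $F$ through a complex of graphs with outgoing legs only. One factor is handled by \cite[Proposition 3]{W2}, whose proof is a case analysis of ``antennas''. The other is handled by nested spectral sequences involving ``hairy'' and ``bald'' vertices, and this part is repeated for $F^\diamond$. Frost \cite{F2} gave another proof for $F$, which also covers quasi-Lie bialgebras. It uses two filtrations to reach a complex of graphs with four kinds of vertices, and then computes the cohomology of that complex.

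The purpose of this note is to give a direct proof, which treats $F$ and $F^\diamond$ together. It needs no intermediate graph complex, and it uses no earlier computation of graph cohomology and no Koszulness theorem for properads. Apart from the definitions, the only quoted inputs are textbook properties of the bar construction, stated in \S\ref{sec:trees}.

\subsection{Main Theorems}
Write $C_{m,n}$ for the corolla with $m$ outputs and $n$ inputs, and $C_{m,n,a}$ for the corolla which in addition has weight $a$. The following two theorems are proven in \S\ref{sec:computation}.

\subsubsection{\bf Theorem}\label{thm:1}
{\em For all $c,d\in\Z$ the series $T_0=\sum_{m,n}(m+n-2)\,C_{m,n}$ is a cocycle, and $F$ induces an isomorphism
\[
H(\GCor_{c+d+1})\oplus\K\,T_0\ \cong\ H\big(\Der(\wHo_{c,d})\big).
\]}

\subsubsection{\bf Theorem}\label{thm:2}
{\em Let $c+d$ be even. Let $\Phi_\hbar$ be the Maurer--Cartan element defining the differential of $\GCor_{c+d+1}[[\hbar]]$, and put
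\[
\Theta=\frac{\partial\Phi_\hbar}{\partial\hbar},\qquad
T=\sum_{m,n,a}(m+n+2a-2)\,\hbar^a\,C_{m,n,a}.
\]
Then $\Theta$ and $T$ are cocycles, and there is an exact sequence
\[
0\to\K[[\hbar]]\,\Theta\to H\big(\GCor_{c+d+1}[[\hbar]]\big)\xrightarrow{\ F^\diamond\ }
H\big(\Der(\wHo^\diamond_{c,d})\big)\to\K[[\hbar]]\,T\to0
\]
whose outer terms are free $\K[[\hbar]]$-modules of rank one.}

\medskip

Theorem \ref{thm:1} is Theorem 1.2.1 of \cite{MW}. Theorem \ref{thm:2} corrects Theorem 1.2.2 of \cite{MW} (we refer to the arXiv version), which says that $F^\diamond$ is a quasi-isomorphism up to the classes $\K[[\hbar]]T$. These classes do account for the cokernel. However, $F^\diamond$ is not injective on cohomology, as the short calculation in \S\ref{sec:corollas} shows.

\subsection{The method}
We filter graphs by the size of a skeleton. The trees cut off in forming the skeleton span a dg commutative algebra $R$, and the edges of the skeleton become bar constructions over $R$. A one-line homotopy shows that a certain ideal of $R$ is quasi-isomorphic to $\K$. Hence $\K$ is a homotopy retract of the free module $R$, and all the bar constructions collapse.

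Several ingredients are borrowed. The skeleton is a variant of the one in \cite{MW}; the difference is that our trees may carry outgoing legs. Recording legs by a pair of numbers at each vertex is Frost's device \cite{F1}. The homotopy is the usual one for bar--cobar complexes of trees, cf.\ \cite{LV}. Placing bar constructions on the edges of a graph is familiar from higher Hochschild homology \cite{P,TW}. What we add is the algebra $R$ and the retract argument of Lemma \ref{lem:bar}, which replaces the case analyses.

\subsection{Some applications}
For $c=d=1$ the kernel in Theorem \ref{thm:2} lies in the odd degrees $-1,1,3,\dots$, so the correction does not affect degree zero. It is known that $H^0(\GCor_3)$ and $H^0(\GCor_3[[\hbar]])$ are both isomorphic to the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite{W1,W2,CMW}. Thus both derivation complexes have zeroth cohomology $\mathfrak{grt}_1\oplus\K$, as stated in \cite{MW}.

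\subsection{Some notation}
The ground field $\K$ has characteristic zero. Duals and power series are formed degree by degree, and $S(V)$ is the free graded commutative algebra on $V$. A filtered map which is a quasi-isomorphism on associated graded complexes is itself a quasi-isomorphism, provided that the filtrations are either increasing, bounded below and exhaustive, or decreasing, complete and equal to the whole space in step zero. The filtration in \S\ref{sec:proof2} is of the second kind, and all the others are of the first.

\section{\bf Graph complexes and properads}

\subsection{Oriented graph complexes}\label{sec:GC}
A {\em graph} is finite, connected and directed, and has no directed cycles. Parallel edges are allowed. Legs are never counted as edges, and the words {\em source}, {\em sink} and {\em univalent} refer to edges only. A vertex is {\em passing} if it has exactly one incoming and exactly one outgoing edge. The {\em loop order} of a graph is its first Betti number.

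Vertices have degree $c+d+1$ and edges have degree $-c-d$. An {\em orientation} of a graph is a word in which every vertex and every edge occurs once, and reordering the word produces the Koszul sign. Note that a block $ue$, consisting of a vertex and an edge, is odd for all $c$ and $d$.

Let $O$ be the span of the isomorphism classes of graphs with orientation which have at least two vertices and no univalent or passing vertex. Its differential contracts edges by rule (C) below and discards graphs with passing vertices. Up to an overall degree shift, $\GCor_{c+d+1}$ is the dual complex $O^*$. Here a series of graphs is regarded as a function on graphs, by counting isomorphisms with signs.

For $c+d$ even, let $\theta_l$ be the graph with two vertices and $l\ge1$ parallel edges. The function $\Phi_\hbar$ with $\Phi_\hbar(\theta_l)=\hbar^{l-1}$, and zero on all other graphs, is a Maurer--Cartan element of the Lie algebra of all graphs \cite{CMW}. The differential of $\GCor_{c+d+1}[[\hbar]]$ is $[\Phi_\hbar,\ ]$. It raises the number of vertices by one, and modulo $\hbar$ it is the differential of $\GCor_{c+d+1}$.

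\subsection{The properads and their derivations}
The properad $\Ho_{c,d}$ is freely generated by the corollas $C_{m,n}$ with $m,n\ge1$ and $m+n\ge3$. Such a corolla has degree $1+c(1-m)+d(1-n)$ and spans the representation $\sgn_m^{\ot|c|}\ot\sgn_n^{\ot|d|}$ of $\bS_m\times\bS_n$. The differential $\delta$ splits it in all ways into two corollas joined by an edge.

The properad $\Ho^\diamond_{c,d}$ has generators $C_{m,n,a}$ with $m,n\ge1$, $a\ge0$ and $m+n+a\ge3$. They have the same symmetry, and their degree is lowered by $a(c+d)$. The differential splits $C_{m,n,a}$ into two corollas of weights $a_1,a_2$ joined by $l\geq1$ edges, where $a=a_1+a_2+l-1$. In both properads the signs are those of the graph complex.

Let $\cP$ be the genus completion of either properad. We use the definition of $\Der(\cP)$ given in \cite[\S3]{MW}. Adjoin a generator with $(m,n,a)=(1,1,0)$ and extend the splitting formula to it. This gives a dg properad $(\cP^+,\delta^+)$, which maps to $\cP$ by killing the new generator. Then $\Der(\cP)$ consists of the continuous derivations $\xi\colon\cP^+\to\cP$, with differential
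\begin{equation}\label{eq:der}
\xi\mapsto\delta\circ\xi-(-1)^{|\xi|}\,\xi\circ\delta^+ .
\end{equation}
Such a derivation is an arbitrary equivariant choice of values on the generators. Properads are unital, and we write $\unit$ for the unit.

\section{\bf Derivation complexes and decorated graphs}

\subsection{A complex of decorated graphs}\label{sec:L}
Let $A$ be either $\K[x,y]$ or $\K[x,y,t]$. In the first case, ignore everything below that involves $t$. Define an algebra map
\[
\e\colon A\to\K,\qquad \e(x)=\e(y)=1,\quad \e(t)=0 .
\]
A {\em decorated graph} has a monomial $\mu_v=x^iy^jt^a$ at each vertex $v$. The monomial stands for $i$ incoming legs, $j$ outgoing legs and weight $a$. The {\em inputs} of $v$ are its incoming edges and legs, and the {\em outputs} are defined likewise. A vertex with $m$ outputs and $n$ inputs is {\em admissible} if $m,n\ge1$ and $m+n+a\ge3$.

Let $L$ be spanned by $\unit$ and by the isomorphism classes of decorated graphs with orientation all of whose vertices are admissible. The differential $\partial$ is a sum over edges. For an edge $e$ from $u$ to $v$, write the orientation as $u\,e\,v\,\omega$. The edge contributes the following terms.
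\begin{itemize}
\item[(C)] {\em Contraction.} If $e$ is the only directed path from $u$ to $v$, merge $u$ and $v$ into a vertex $z$ with monomial $\mu_u\mu_v$. The orientation is $z\,\omega$.
\item[(P)] {\em Pruning.} If $u$ is univalent, delete $u$ and $e$ and multiply $\mu_v$ by $-\e(\mu_u)\,x$. The orientation is $v\,\omega$. If $v$ is univalent, delete $v$ and $e$ and multiply $\mu_u$ by $-\e(\mu_v)\,y$. The orientation is $u\,\omega$.
\end{itemize}
For a graph with one vertex we put $\partial(x^ny^mt^a)=(m-n)\,\e(t^a)\,\unit$.

For $A=\K[x,y]$ we have
\[
\Der(\wHo_{c,d})=L^*,
\]
up to the same degree shift as in \S\ref{sec:GC} and a sign in the differential which depends only on the degree. This is the description in \cite[\S\S3.1--3.2]{MW}, transposed. Indeed, the degree and symmetry of a generator amount to giving degree $c+d+1$ to its vertex, $-c$ to each output and $-d$ to each input. In a derivation, the contributions of the legs cancel against those of the generator on which it is evaluated. So an equivariant choice of values is a function on graphs with unnumbered legs, and the completion removes all finiteness conditions.

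The first term of \eqref{eq:der} splits a vertex, and its transpose is (C). The second term attaches a corolla to a leg, and its transpose is (P) together with the formula for one vertex. The Koszul rule turns $-(-1)^{|\xi|}$ into the minus sign of (P). As usual in graph complexes, this sign makes attaching a univalent vertex cancel against splitting one off.

The map $F$ is the transpose of the chain map
\[
f\colon L\to O
\]
which applies $\e$ to all monomials, and which kills $\unit$ and every graph whose underlying graph does not occur in $O$. The same rule defines $f$ for $A=\K[x,y,t]$.

\subsection{The involutive case}\label{sec:inv}
For $A=\K[x,y,t]$ we have in the same way
\[
\Der(\wHo^\diamond_{c,d})=\Hom(L,\K[[\hbar]])
\]
as graded spaces. The coefficient of $\hbar^a$ records the values on the generators of weight $a$. The differential is the transpose of the sum of the following operations \cite[\S3.1]{MW}:
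\begin{itemize}
\item contracting all the $l\ge1$ edges between two vertices, if no other directed path joins them, and adding $l-1$ to the sum of their weights;
\item removing a source or sink of weight $a$ with $l\geq1$ edges, if the rest is connected, and turning these edges into legs, with a factor $-\hbar^{a+l-1}$;
\item sending the one-vertex graph $x^ny^mt^a$ to $(m-n)\hbar^a\,\unit$.
\end{itemize}
The terms which preserve the loop order and carry no $\hbar$ add up to $\partial$. The value of $F^\diamond(\Gamma)$ on a decorated graph of total weight $a$ is $\hbar^a$ times the value of $\Gamma$ on the underlying graph.

\subsection{Derivations supported on corollas}\label{sec:corollas}
Let $\lambda\in\Der(\wHo^\diamond_{c,d})$ take the value $\lambda(m,n,a)$ on $x^ny^mt^a$, and vanish on all other graphs. Its differential is supported on graphs with two vertices. If these have types $(m_i,n_i,a_i)$ and are joined by $l$ edges, its value is
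\begin{equation}\label{eq:two}
\lambda(m_1+m_2-l,\ n_1+n_2-l,\ a_1+a_2+l-1)
-\hbar^{a_2+l-1}\lambda(m_1,n_1,a_1)-\hbar^{a_1+l-1}\lambda(m_2,n_2,a_2).
\end{equation}
For $\lambda=(m+n+2a-2)\hbar^a$ this is zero, so $T$ is a cocycle. For $\lambda=a\hbar^{a-1}$ it equals $(l-1)\hbar^{a_1+a_2+l-2}$. Since $\Theta(\theta_l)=(l-1)\hbar^{l-2}$, we conclude that
\begin{equation}\label{eq:U}
F^\diamond(\Theta)\ \text{ is the differential of }\ U:=\sum_{m,n,a}a\,\hbar^{a-1}C_{m,n,a}.
\end{equation}
The series $\Theta$ lies in $\GCor_{c+d+1}[[\hbar]]$, because $\Theta(\theta_1)=0$. Differentiating the Maurer--Cartan equation shows that it is closed. No non-zero $\K[[\hbar]]$-multiple of it is exact, because $O$ contains no graph with one vertex. Hence $F^\diamond$ is not injective on cohomology. The underlying reason is that $\theta_2$, with one incoming and one outgoing leg, is the involutivity relation.

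Reducing $T$ and $U$ modulo $\hbar$ gives two functionals on $L$, supported on graphs with one vertex:
\[
\tau(x^ny^mt^a)=(m+n-2)\,\e(t^a),\qquad
\sigma(x^ny^mt^a)=\begin{cases}1&\text{if }a=1,\\0&\text{otherwise.}\end{cases}
\]
They vanish on the image of $\partial$, by \eqref{eq:two} with $l=1$ and $\hbar=0$; this case of the formula holds for all $c$ and $d$. For $A=\K[x,y]$ we have $\tau=T_0$.

\section{\bf Computation of the cohomology}\label{sec:computation}

\subsection{The algebra of in-trees}\label{sec:trees}
An {\em in-tree} is a decorated graph with a distinguished vertex, the {\em root}, such that the root has no outgoing edge and every other vertex is admissible and has exactly one outgoing edge. The root need not be admissible. Each non-root vertex forms an odd block with its outgoing edge, and we orient an in-tree by ordering these blocks.

Let $R$ be the span of the in-trees, graded by the number of edges. Gluing roots makes $R$ a graded commutative algebra, with degree zero part $A$. Rules (C) and (P), with the root never pruned, define a derivation $D$ of $R$. Extend $\e$ to $R$ by zero in positive degrees. Consider the subspaces
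\[
J\subset I\subset R^+\subset R,
\]
where
\begin{itemize}
\item $R^+$ is spanned by all in-trees other than $1$;
\item $I$ is spanned by the in-trees whose root has an input;
\item $J$ is spanned by the in-trees whose root becomes admissible when one output is added.
\end{itemize}
All three are ideals, and they are stable under $D$.

For $r\in J$, let $sr$ be obtained by joining the root of $r$ to a new root with monomial $1$, with the new block placed first. The map $s$ is an isomorphism from $J$ onto the span $W$ of the in-trees whose root has exactly one edge and monomial $1$. From the definitions,
\begin{equation}\label{eq:R}
R=A\ot S(W),\qquad I=\K x\oplus W\oplus J,\qquad D(sr)=r-\e(r)\,x-s(Dr)\quad(r\in J).
\end{equation}
In the last formula, the first term contracts the new edge and the second prunes the old root. The formula shows that $\e D=0$ and, by induction on the degree, that $D^2=0$. We regard $\K$ as a dg $R$-module through $\e$.

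\subsubsection{\bf Lemma}\label{lem:I}
{\em The map $\e\colon I\to\K$ is a quasi-isomorphism.}

\begin{proof}
Extend $s$ to $I$ by zero on $\K x\oplus W$. Then $(Ds+sD)(r)=r-\e(r)x$ for all $r\in I$. For $r\in J$ this is \eqref{eq:R}. For $r=x$ both sides vanish, and for $r\in W$ both sides equal $r$, again by \eqref{eq:R}.
\end{proof}

For dg $R$-modules $M$ and $N$, let
\[
B(M,N)=\bigoplus_{k\ge0}M\ot(R^+[1])^{\ot k}\ot N
\]
be the normalized bar construction. Here $R^+\cong R/\K$, and $[1]$ raises the homological degree by one. The differential is the internal one plus the alternating sum of the $k+1$ multiplications of adjacent factors. We use two standard facts: $B(\K,-)$ preserves quasi-isomorphisms, and the augmentation $B(\K,R)\to\K$ is a quasi-isomorphism.

\subsubsection{\bf Lemma}\label{lem:bar}
{\em Both maps $B(\K,R)\to B(\K,\K)\to\K$ are quasi-isomorphisms.}

\begin{proof}
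By Lemma \ref{lem:I}, the composite $B(\K,I)\to B(\K,R)\to B(\K,\K)$ is a quasi-isomorphism. So $B(\K,R)\to B(\K,\K)$ is surjective on homology. It is also injective on homology, because its composite with the map to $\K$ is a quasi-isomorphism.
\end{proof}

Put $\bar R=\ker(\e\colon R\to\K)$ and $\fm=\bar R\cap A$. The algebra $R$ is free on $x-1$, $y-1$, $t$ and $W$, so its complex of indecomposables is
\[
Q:=\bar R/\bar R^2=\fm/\fm^2\oplus W .
\]

\subsubsection{\bf Lemma}\label{lem:Q}
{\em The complex $Q$ is acyclic.}

\begin{proof}
Identify $R/\K$ with $\bar R$, and write $[r]$ for the class of $r\in\bar R$ in $Q$. Consider the chain map
\[
B(\K,\K)\to S(Q[1]),\qquad r_1\ot\dots\ot r_k\mapsto\tfrac1{k!}\,[r_1]\cdots[r_k].
\]
For a free graded commutative algebra with zero differential, this map is a quasi-isomorphism. That is the classical computation $\mathrm{Tor}^{S(V)}(\K,\K)=S(V[1])$, cf.\ \cite[\S\S3.2, 5.4]{L}. Filtering by the number of edges of the trees removes $D$, so the map is a quasi-isomorphism for $R$ too. By Lemma \ref{lem:bar}, the homology of $S(Q[1])$ is spanned by $1$. Hence its direct summand $Q[1]$ is acyclic.
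\end{proof}

\subsection{The proof of Theorem \ref{thm:1}}
The theorem is the dual of the first assertion of the following proposition.

\subsubsection{\bf Proposition}\label{prop:main}
{\em For $A=\K[x,y]$, the map $(f,\tau)\colon L\to O\oplus\K$ is a quasi-isomorphism. For $A=\K[x,y,t]$, the map $(f,\tau,\sigma)\colon L\to O\oplus\K^2$ is a quasi-isomorphism.}

\begin{proof}
{\em Step 1: the filtration.}
Call a vertex a {\em twig} if it has exactly one outgoing edge, and so does every vertex from which a directed path leads to it. The twigs form in-trees rooted at the other vertices. Deleting the twigs leaves a graph without univalent sources, the {\em core}. Call the passing vertices of the core {\em beads}, and its other vertices {\em nodes}. Erasing the beads, and joining the two edges at each of them, gives the {\em skeleton}.

The skeleta are exactly the graphs $\gamma$ without univalent sources and without passing vertices. The graphs with skeleton $\gamma$ are obtained by putting beads on the edges of $\gamma$ and then attaching in-trees at all vertices.

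The terms of $\partial$ on a graph with at least one edge are of four kinds:
\begin{itemize}
\item[(i)] contracting the outgoing edge of a twig, or pruning a twig;
\item[(ii)] contracting an edge of the core incident to a bead;
\item[(iii)] pruning a univalent sink whose neighbour is not a node;
\item[(iv)] contracting an edge between two nodes, or pruning a univalent sink whose neighbour is a node.
\end{itemize}
The contractions in (i) and (ii) are always permitted by (C), and terms (i)--(iii) preserve the skeleton. Terms (iv) lower the number of nodes. Indeed, a vertex fails to be a node exactly when it has one outgoing edge and at most one incoming edge from a non-twig. Under (iv) twigs remain twigs, so every such vertex keeps this property, while one node disappears.

Filter $L$ by the number of nodes and $O$ by the number of vertices. Place $\unit$ and the summand $\K$ or $\K^2$ in filtration degree one. Our map respects these filtrations, so it suffices to treat the associated graded complexes, one skeleton at a time.

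\smallskip
{\em Step 2: skeleta with at least two vertices.}
Let $L_\gamma$ be spanned by the graphs in $L$ together with an identification of their skeleton with $\gamma$, with differential (i)--(iii). The summand of the associated graded complex belonging to $\gamma$ is the space of coinvariants of $L_\gamma$ under the finite group $\Aut(\gamma)$. Taking coinvariants is exact, so we may work with $L_\gamma$.

Every vertex of the core carries an element of $R$, made of its monomial and its twigs. Admissibility says precisely that this element lies in
\[
\begin{array}{ll}
R^+&\text{at a bead},\\
I&\text{at a source of }\gamma,\\
yR^+&\text{at a univalent sink of }\gamma,\\
yR&\text{at any other sink of }\gamma,\\
R&\text{at all remaining nodes}.
\end{array}
\]
Divide by $y$ at every sink. Then treat a univalent sink as the last bead on its edge, followed by an endpoint which carries the module $\K$. Up to a degree shift we obtain
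\begin{equation}\label{eq:Lgamma}
L_\gamma=\bigotimes_{v\in V(\gamma)}M_v\ \ot\bigotimes_{e\in E(\gamma)}\ \bigoplus_{k\ge k_e}(R^+[1])^{\ot k}.
\end{equation}
Here $M_v=I$ at sources, $M_v=\K$ at univalent sinks, and $M_v=R$ otherwise. The bound is $k_e=1$ if $e$ ends at a univalent sink, and $k_e=0$ otherwise.

Terms (i) give the differential $D$ on the factors. Terms (ii) and (iii) along an edge $e$ from $u$ to $v$ give the bar differential of $B(M_u,M_v)$, taken modulo the summand $k=0$ when $k_e=1$. To check the signs, note that a bead $w$ and its outgoing edge $e'$ form an odd block, which is the shift $[1]$. Contracting $e'$ deletes this block. Contracting the preceding edge $e''$, which starts at $w'$, deletes it with the opposite sign, because $w'e''\,we'=-\,we'\,w'e''$. Term (iii) applies $\e$ to the last bead, with the sign opposite to that of contracting the same edge. It is therefore the last face of $B(M_u,\K)$.

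Number the vertices of $\gamma$ so that every edge goes from a smaller to a larger number. In this order, replace the modules $M_v$ by $\K$ using $\e$, one at a time. We claim that each replacement is a quasi-isomorphism.
\begin{itemize}
\item If $M_v=I$, filter by the total number of beads. Only $D$ survives on the associated graded complexes, and Lemma \ref{lem:I} applies.
\item If $M_v=R$, choose an edge $e$ ending at $v$. The module at its starting point has already been replaced by $\K$. Filter by the number of beads on the edges other than $e$. The associated graded map is the tensor product of $B(\K,R)\to B(\K,\K)$ with an identity map, and Lemma \ref{lem:bar} applies.
\end{itemize}

After all replacements, \eqref{eq:Lgamma} is a tensor product of complexes, one for each edge. The factor is $B(\K,\K)$ if $k_e=0$ and $B(\K,\K)/\K$ if $k_e=1$. We apply Lemma \ref{lem:bar} once more. If $\gamma$ has a univalent sink, then $L_\gamma$ is acyclic, and $\gamma$ does not occur in $O$. Otherwise $\gamma$ is one of the graphs spanning $O$, and the composite
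\[
L_\gamma\to\bigotimes_{e}B(\K,\K)\to\K
\]
is a quasi-isomorphism. It kills the graphs with beads or twigs and applies $\e$ to the monomials of the others, so it is the map induced by $f$.

\smallskip
{\em Step 3: the skeleton with one vertex.}
The lowest step $L_1$ of the filtration is spanned by $\unit$ and the in-trees with admissible root. Thus $L_1=\K\unit\oplus yJ$. Let $r\in J$ be an in-tree. We compare $\partial(yr)$ in $L_1/\K\unit$ with the differential of $sr$ in $Q$, which is $[r-\e(r)x]-s(Dr)$ by \eqref{eq:R}. The table lists the three possibilities, with $\mu$ a monomial.
\[
\begin{array}{l|l|l}
r&\partial(yr)\ \text{in}\ L_1/\K\unit&D(sr)\ \text{in}\ Q\\ \hline
\text{root with at least two edges}&y\,Dr&-s(Dr)\\
\mu\cdot sr'&y\,Dr-\e(\mu)\,yr'&-s(Dr)+\e(\mu)\,sr'\\
\mu&0&[\mu-\e(\mu)x]\in\fm/\fm^2
\end{array}
\]
So $yr\mapsto sr$ identifies $L_1/\K\unit$ with the quotient of $Q$ by its subcomplex $\fm/\fm^2$, up to a shift. By Lemma \ref{lem:Q}, the connecting map is an isomorphism $H(L_1/\K\unit)\cong\fm/\fm^2$. It sends the one-vertex graph $x^ny^mt^a$ to
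\[
\big[x^ny^{m-1}t^a-\e(t^a)\,x\big]
=(n-1)\,\e(t^a)\,[x-1]+(m-1)\,\e(t^a)\,[y-1]+\sigma(x^ny^mt^a)\,[t].
\]
The three coefficients are therefore coordinates on $H(L_1/\K\unit)$. The difference of the first two is the connecting map to $\K\unit$, and their sum is $\tau$. Hence $(\tau,\sigma)\colon L_1\to\K^2$ is a quasi-isomorphism. For $A=\K[x,y]$ the third coordinate is absent, and $\tau\colon L_1\to\K$ is a quasi-isomorphism.
\end{proof}

\subsection{The proof of Theorem \ref{thm:2}}\label{sec:proof2}
Form the complex
\[
E=\GCor_{c+d+1}[[\hbar]]\oplus\K[[\hbar]]\,T\oplus\K[[\hbar]]\,U,
\]
in which $T$ is closed and the differential of $U$ is $\Theta$. By \S\ref{sec:corollas}, $F^\diamond$ extends to a chain map $E\to\Der(\wHo^\diamond_{c,d})$.

Filter both sides by the loop order plus the exponent of $\hbar$, giving $T$ and $U$ loop order zero. These filtrations are decreasing and complete. By \S\S\ref{sec:GC} and \ref{sec:inv}, the associated graded differentials are the $\hbar$-linear extensions of those of $O^*$ and $L^*$. The term $U\mapsto\Theta$ disappears, since $\Theta$ has positive loop order. The associated graded map is the $\hbar$-linear extension of the transpose of $(f,\tau,\sigma)$. This map preserves the loop order, so by Proposition \ref{prop:main} it is a quasi-isomorphism in each loop order. Hence $E\to\Der(\wHo^\diamond_{c,d})$ is a quasi-isomorphism.

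Now take the long exact sequence of the subcomplex $\GCor_{c+d+1}[[\hbar]]\subset E$. Its connecting map sends $T$ to zero and $U$ to the class of $\Theta$. We saw in \S\ref{sec:corollas} that no non-zero multiple of $\Theta$ is exact. This gives the exact sequence of Theorem \ref{thm:2}.\hfill$\square$

\begin{thebibliography}{CMW}

\bibitem[CMW]{CMW} R.~Campos, S.~Merkulov and T.~Willwacher, {\em The Frobenius properad is Koszul}, Duke Math. J. {\bf 165} (2016), 2921--2989.

\bibitem[F1]{F1} O.~Frost, {\em Deformation theory of the wheeled properad of strongly homotopy Lie bialgebras and graph complexes}, arXiv:2212.03739.

\bibitem[F2]{F2} O.~Frost, {\em Graph complexes and deformation theories of the (wheeled) properads of quasi- and pseudo-Lie bialgebras}, arXiv:2406.16581.

\bibitem[L]{L} J.-L.~Loday, {\em Cyclic homology}, Grundlehren Math. Wiss. {\bf 301}, Springer, 1992.

\bibitem[LV]{LV} J.-L.~Loday and B.~Vallette, {\em Algebraic operads}, Grundlehren Math. Wiss. {\bf 346}, Springer, 2012.

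\bibitem[MW]{MW} S.~Merkulov and T.~Willwacher, {\em Deformation theory of Lie bialgebra properads}, in: Geometry and Physics: A Festschrift in honour of Nigel Hitchin, Oxford University Press, 2018; arXiv:1512.05252.

\bibitem[P]{P} T.~Pirashvili, {\em Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. {\bf 33} (2000), 151--179.

\bibitem[TW]{TW} V.~Turchin and T.~Willwacher, {\em Commutative hairy graphs and representations of $Out(F_r)$}, arXiv:1603.08855.

\bibitem[W1]{W1} T.~Willwacher, {\em M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. {\bf 200} (2015), 671--760.

\bibitem[W2]{W2} T.~Willwacher, {\em The oriented graph complexes}, Comm. Math. Phys. {\bf 334} (2015), 1649--1666; arXiv:1308.4006.

\end{thebibliography}

\end{document}
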